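\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{problem*}{Open Problems}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}

\title[Binomial dual generators in arbitrary codimension]{Artinian Gorenstein algebras with binomial dual generator in arbitrary codimension}
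\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Artinian Gorenstein algebras whose Macaulay dual generator is a binomial, with no restriction on the codimension. Over any field we find a universal Gr\"obner basis, minimal generators and the graded Betti numbers. We also prove that the Hilbert function is unimodal and that the algebra is a doubling of a $0$-dimensional scheme. In characteristic zero we determine, for each socle degree, the optimal upper bound on the degree of the common factor of the two monomials that forces the weak Lefschetz property, and all degrees of this factor that force the strong Lefschetz property.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Macaulay duality, a graded Artinian Gorenstein (AG) algebra $A_F$ is determined by one form $F$. One would like to read off from $F$ the equations of $A_F$, its syzygies, and whether it has the weak or the strong Lefschetz property (WLP, SLP). If $F$ is a monomial, then $A_F$ is a monomial complete intersection. It is resolved by a Koszul complex, and in characteristic zero it has the SLP \cite{Stanley,Watanabe}.

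The study of binomials $F$ was begun by Altafi, Dinu, Faridi, Masuti, Mir\'o-Roig, Seceleanu and Villamizar \cite{ADFMMSV}. In codimension three they found minimal generators, a Gr\"obner basis and the Betti numbers, and proved that $A_F$ is a doubling and has the SLP. In any codimension they proved the WLP when the greatest common divisor $g$ of the two monomials has degree less than $\lfloor (\deg F-1)/2\rfloor$. They also gave a sequence of binomials, checked by computer that it fails the WLP in codimensions $4$ to $10$, and predicted that the failure persists.

The companion paper \cite{ADMMSV} proves the WLP for further families, and the SLP when $F/g$ involves at most three variables. Shibata \cite{Shibata} and Di Gennaro and Mir\'o-Roig \cite{DM} characterized the binomials for which $A_F$ is a complete intersection and proved the SLP for them. For $g=1$ the algebra is a connected sum over the ground field, and the Betti numbers and doublings of such sums are treated in \cite{ADG}. The following questions are raised in \cite{ADMMSV} for binomials in arbitrary codimension.

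\begin{problem*}\hfill
\begin{enumerate}
\item Find the minimal generators and the syzygies of the ideal defining $A_F$.
\item Decide when $A_F$ is a doubling.
\item Find conditions on $F$ that guarantee the WLP or the SLP.
\end{enumerate}
\end{problem*}

We solve the first problem at the level of generators and graded Betti numbers, we solve the second, and we give optimal conditions for the third.

\begin{theorem*}[{\bf Main Results}]
Let $K$ be a field and let $F=g(m_1-\lambda m_2)$, where $0\ne\lambda\in K$ and $g,m_1,m_2$ are monomials in any number of variables, with $m_1,m_2$ coprime of the same positive degree. Set $d=\deg F$ and $e=\deg g$. Then
\begin{enumerate}
\item we give a universal Gr\"obner basis and minimal generators of $\Ann(F)$ (Theorem~\ref{t:GB}, Corollary~\ref{c:min});
\item we give a closed formula for the graded Betti numbers of $A_F$ (Theorem~\ref{t:betti});
\item the Hilbert function of $A_F$ is unimodal (Corollary~\ref{c:unimodal});
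\item $A_F$ is a doubling of a $0$-dimensional scheme (Theorem~\ref{t:doubling}).
\end{enumerate}
If $K$ has characteristic zero, then moreover
\begin{enumerate}\setcounter{enumi}{4}
\item $A_F$ has the WLP if $e<\lfloor d/2\rfloor$ (Theorem~\ref{t:wlp}). This bound is optimal for $d=5$ and for every $d\geq7$, and in all other degrees the WLP always holds (Corollary~\ref{c:class});
\item $A_F$ has the SLP if one of $m_1,m_2$ is a power of a variable, if one of them is coprime to $g$, or if they are quadrics (Theorems~\ref{t:slp} and~\ref{t:quadric}). The pair $(d,e)$ forces the SLP if and only if $e\le1$ or $e\geq d-2$ (Corollary~\ref{c:class});
\item the binomials of \cite[Example 3.7]{ADFMMSV} fail the WLP in every codimension at least $4$ (Proposition~\ref{p:fail}).
\end{enumerate}
\end{theorem*}

Parts (1), (2) and (4) remove the codimension three hypothesis from \cite{ADFMMSV}. Part (3) holds even when the WLP fails. Part (5) improves the bound of \cite{ADFMMSV} for even $d$. The first case of (6) contains the results on the SLP quoted above from \cite{ADFMMSV,ADMMSV,DM,Shibata}.

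We do not decide the Lefschetz properties of every individual binomial. We determine which pairs $(d,e)$ force the WLP, except when $d\geq8$ is even and $e=d-3$. We also determine which pairs $m_1,m_2$ give the SLP for all $g$, except for $X_1^kX_2^k,\ Y_1^kY_2^k$ with $k\geq2$. These two cases remain open.

Section 2 fixes notation and recalls the results that we use. Section 3 treats the WLP and its failure. Section 4 describes the structure of $A_F$, Section 5 is devoted to the SLP, and Section 6 to doubling.

\section{Background}

\subsection{Macaulay duality and binomials}
A polynomial ring $R$ over $K$, with homogeneous maximal ideal $\fm$, acts by contraction on polynomials in the corresponding capital letters. Thus $x^i\circ X^j=X^{j-i}$ if $i\le j$ componentwise, and $x^i\circ X^j=0$ otherwise. For a form $F$ of degree $d$, the algebra $A_F=R/\Ann(F)$ is AG of socle degree $d$, and $[A_F]_i\cong[R\circ F]_{d-i}$.

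Up to a scalar and a renaming of the variables, every homogeneous binomial is
\begin{equation}\label{e:F}
F=X^aY^bZ^c(X^u-\lambda Y^v),\qquad |u|=|v|=n,\quad \lambda\ne0 .
\end{equation}
Here $R=K[x_1,\dots,x_r,y_1,\dots,y_s,z_1,\dots,z_p]$ has $N=r+s+p$ variables, $r,s\geq1$, and all entries of $u$ and $v$ are positive. We write $g=X^aY^bZ^c$, $e=\deg g$ and $d=e+n$. Set
\[
\mu=\lambda x^u,\qquad \nu=y^v,\qquad I=\Ann(X^{a+u}Y^{b+v}Z^c),\qquad B=R/I.
\]
Since $F=(\nu-\mu)\circ X^{a+u}Y^{b+v}Z^c$, we have
\begin{equation}\label{e:link}
\Ann(F)=I:(\nu-\mu),\qquad A_F(-n)\cong(\nu-\mu)B .
\end{equation}
For $k\geq-1$ define
\begin{gather*}
\fa_k=\bigl\langle x_i^{\max(a_i+1-ku_i,\,0)}:1\le i\le r\bigr\rangle,\qquad
\fb_k=\bigl\langle y_j^{\max(b_j+1-kv_j,\,0)}:1\le j\le s\bigr\rangle,\\
U_k=K[x]/\fa_k,\qquad V_k=K[y]/\fb_k,\qquad W=K[z]/\langle z_l^{c_l+1}:1\le l\le p\rangle .
\end{gather*}
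Then $\fa_{k+1}=\fa_k:\mu$, $\fb_{k+1}=\fb_k:\nu$ and $B=U_{-1}\otimes V_{-1}\otimes W$. Put
\[
\alpha=\min_i\lfloor a_i/u_i\rfloor,\qquad \beta=\min_j\lfloor b_j/v_j\rfloor,\qquad \kappa=\min(\alpha,\beta).
\]
The algebra $U_k$ is nonzero exactly for $k\le\alpha$, and its socle degree is then $|a|-kn$. The same holds for $V_k$ with $\beta$ and $b$.

Multiplication by $\mu$ splits the monomials of $U_{-1}$ into chains, and so does multiplication by $\nu$ in $V_{-1}$. Hence, as a $K[\mu,\nu]$-module, $B$ is a direct sum of \emph{blocks}
\[
K[\mu,\nu]/\langle\mu^\rho,\nu^\sigma\rangle,\qquad \rho\le\alpha+2,\quad\sigma\le\beta+2,
\]
each generated by a monomial. On such a block the cokernel of $\nu-\mu$, and therefore its kernel, has dimension $\min(\rho,\sigma)$.

\subsection{Lefschetz properties}
In all statements about Lefschetz properties, $K$ has characteristic zero. A graded Artinian algebra has the WLP if multiplication by some linear form has maximal rank in every degree. It has the SLP if this holds for all powers of some linear form. An AG algebra of socle degree $d$ has the WLP if and only if some linear form is injective in degree $\lfloor(d-1)/2\rfloor$ \cite[Proposition 2.1]{MMN}. It has the SLP if and only if there is a linear form whose $(d-2i)$th power is bijective from degree $i$ to degree $d-i$ for all $i\le d/2$. If the quotient by an initial ideal has the SLP, so does the quotient by the ideal itself \cite[Proposition 2.9]{Wiebe}.

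Throughout, $\ell$ is the sum of the variables.

\begin{definition}
A graded module $M$ of finite length is \emph{$D$-Lefschetz} if $\ell^{D-2i}\colon M_i\to M_{D-i}$ is bijective for all $i\le D/2$.
\end{definition}

In that case $\ell^m$ is injective on $M_i$ whenever $2i+m\le D$. Extensions of $D$-Lefschetz modules are $D$-Lefschetz, and $M(-j)$ is $(D+2j)$-Lefschetz. By the Clebsch--Gordan rule, the tensor product of a $D$-Lefschetz and a $D'$-Lefschetz module in disjoint sets of variables is $(D+D')$-Lefschetz \cite[Chapter 3]{Book}.

\begin{theorem}[{\cite{Stanley,Watanabe}, \cite[Theorem 6.32]{Voisin}}]\label{t:HR}
Let $E$ be an Artinian monomial complete intersection of socle degree $D$, and let $(f,f')$ be the coefficient of the socle monomial in $ff'$.
\begin{enumerate}
\item $E$ is $D$-Lefschetz.
\item If $K=\mathbb Q$, $i\le D/2$, $0\neq f\in E_i$ and $\ell^{D-2i+1}f=0$, then $(-1)^i(\ell^{D-2i}f,f)>0$.
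\end{enumerate}
\end{theorem}

These are the hard Lefschetz theorem and the Hodge--Riemann relations for a product of projective spaces.

\section{The weak Lefschetz property}

\begin{theorem}\label{t:wlp}
If $e<\lfloor d/2\rfloor$, then $A_F$ has the WLP.
\end{theorem}
\begin{proof}
Let $f$ be a form of degree $\lfloor(d-1)/2\rfloor$ with $\ell f\circ F=0$. Then
\begin{equation}\label{e:two}
\ell f\circ gX^u=\lambda\,\ell f\circ gY^v .
\end{equation}
This form has degree $\lfloor d/2\rfloor$. Each of its monomials divides both $gX^u$ and $gY^v$, hence divides $g$. So both sides of \eqref{e:two} vanish. By Theorem~\ref{t:HR}(1), $f$ annihilates $gX^u$ and $gY^v$. Thus $f=0$ in $A_F$.
\end{proof}

Our counterexamples come from a dimension count of the kind behind Ikeda's example \cite{Ikeda}.

\begin{lemma}\label{l:count}
Suppose that $R\circ F$ contains the monomials $G_1$ and $G_2$. Let $w_j$ be the number of monomials of degree $j$ that divide $G_1$ or $G_2$. If multiplication by some form of degree $m$ is injective on $[A_F]_i$, then $w_{d-i}\le w_{d-i-m}$.
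\end{lemma}
\begin{proof}
The submodule $R\circ G_1+R\circ G_2$ corresponds to an ideal of $A_F$ that has dimension $w_{d-i}$ in degree $i$. Restrict the multiplication to this ideal.
\end{proof}

\begin{proposition}\label{p:fail}\hfill
\begin{enumerate}
\item Let $\lfloor d/2\rfloor\le e\le d-3$, with $e\ne d-3$ if $d$ is even. Then some binomial in four variables with these $d$ and $e$ fails the WLP.
\item Let $2\le e\le d-3$. Then some binomial in four variables with these $d$ and $e$ fails the SLP.
\item For every $N\geq4$, the binomial $X_1X_2X_5\cdots X_N(X_1^{N-2}X_3-X_2^{N-2}X_4)$ fails the WLP.
\item If $r,s\geq2$ and $u_1+v_1<n$, then $g(X^u-\lambda Y^v)$ fails the WLP for some monomial $g$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1) and (2) let $a=\lfloor e/2\rfloor$, $b=\lceil e/2\rceil$, $n=d-e$ and
\[
F=X_1^aY_1^b(X_1^{n-1}X_2-Y_1^{n-1}Y_2),\qquad G_1=X_1^{a+n-1}Y_1^b,\qquad G_2=X_1^aY_1^{b+n-1}.
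\]

(1) Let $j=\lfloor d/2\rfloor$. The hypotheses give $j+1\le a+b+1$ and $j+1\le a+n-1$. Hence every monomial of degree $j+1$ in $X_1,Y_1$ divides $G_1$ or $G_2$. So $w_{j+1}=j+2>w_j$, and Lemma~\ref{l:count} excludes injectivity in degree $d-j-1=\lfloor(d-1)/2\rfloor$.

(2) Since $a,b\geq1$ and $n\geq3$, the four monomials $G_k/X_1$, $G_k/Y_1$ are distinct. So $w_{d-2}=4>3\geq w_2$, and no form of degree $d-4$ is injective in degree $2$.

(3) Here $d=2N-3$. Take $G_1=X_1^{N-1}X_2X_5\cdots X_N$ and $G_2=X_1X_2^{N-1}X_5\cdots X_N$. A divisor of $G_1$ of degree $N-2$ or $N-1$ is given by an arbitrary divisor of $X_2X_5\cdots X_N$. So $G_1$ has $2^{N-3}$ divisors in each of these degrees, and so does $G_2$. As $\gcd(G_1,G_2)$ has degree $N-2$, we get $w_{N-1}=2^{N-2}$ and $w_{N-2}=2^{N-2}-1$. This excludes injectivity in degree $N-2$.

(4) Let $g=(X_2\cdots X_rY_2\cdots Y_s)^i$ with $i\geq n$. Contracting $F$ by $x_1^{u_1}$ and $y_1^{v_1}$ shows that we may take $G_1=gX^u/X_1^{u_1}$ and $G_2=gY^v/Y_1^{v_1}$. Put $\delta=r+s-3\geq1$ and $h(j)=\binom{j+\delta}{\delta}$. Then
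\[
w_{d-i}-w_i=h(i-u_1)+h(i-v_1)-h(i-n)-h(i).
\]
This is a polynomial in $i$ with leading term $(n-u_1-v_1)\,i^{\delta-1}/(\delta-1)!$. Fix $i$ so that it is positive, and let $m=d-2i>0$. Then no form of degree $m$ maps $[A_F]_i$ bijectively onto $[A_F]_{d-i}$.

For a new variable $Z$, the algebra of $FZ^{m-1}$ is $A_F[z]/\langle z^m\rangle$, of socle degree $2(d-i)-1$. If it had the WLP, its quotient by a general linear form $z-\ell'$ would vanish in degree $d-i$. That quotient is $A_F/\langle\ell'^m\rangle$, so $\ell'^m$ would map $[A_F]_i$ onto $[A_F]_{d-i}$, a contradiction.
\end{proof}

\section{Structure in arbitrary codimension}

In this section $K$ is arbitrary. Set $h_k=\sum_{j=0}^k\mu^j\nu^{k-j}$. When $r=1$ or $s=1$, such sums appear in \cite{ADFMMSV,DM,Shibata}. Let $\mathcal G$ consist of the $N$ monomial generators of $I$ and the products $h_kff'$, where $0\le k\le\kappa+1$ and $f,f'$ are minimal monomial generators of $\fa_k,\fb_k$.

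\begin{theorem}\label{t:GB}
The set $\mathcal G$ is a Gr\"obner basis of $\Ann(F)$ for every monomial order. If $y^v>x^u$, the initial ideal is
\[
J=I+\sum_{k=0}^{\kappa+1}\nu^k\fa_k\fb_k .
\]
\end{theorem}
\begin{proof}
We have $(\nu-\mu)h_k=\nu^{k+1}-\mu^{k+1}$, and $I$ contains $\mu^{k+1}\fa_k$ and $\nu^{k+1}\fb_k$. So $\mathcal G\subset\Ann(F)$ by \eqref{e:link}. By symmetry assume $y^v>x^u$. The leading terms of $\mathcal G$ then generate $J$, and it suffices to prove $\dim J/I\geq\dim\Ann(F)/I$.

Consider a block with generator $m$, and let $0\le k<\min(\rho,\sigma)$, so that $k\le\kappa+1$. In $B$ the nonzero monomial $\mu^{\rho-1-k}\nu^{\sigma-1-k}m$ is killed by $\mu^{k+1}$ and by $\nu^{k+1}$. It therefore lies in $\fa_k\fb_kR$, and $\mu^{\rho-1-k}\nu^{\sigma-1}m\in J$. Thus each block contributes at least $\min(\rho,\sigma)$ to $\dim J/I$. This is its contribution to the kernel of $\nu-\mu$ on $B$, which is $\Ann(F)/I$.
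\end{proof}

Next we express $A_F$ through monomial complete intersections. Let $\pi\colon U_k\to U_{k+1}$ be the projection and let $\iota\colon U_{k+1}\to U_k$ be multiplication by $\mu$. Then $\pi$ is surjective, $\iota$ is injective, and both $\pi\iota$ and $\iota\pi$ are multiplication by $\mu$. Define $\pi',\iota'$ on the $V_k$ in the same way, using $\nu$. Put $B_{k,l}=U_k\otimes V_l\otimes W$ and
\[
T=\bigoplus_{k\geq0}B_{k,k}(-kn),\qquad M=\bigoplus_{k\geq0}(B_{k-1,k}\oplus B_{k,k-1})(-kn).
\]
Write the elements of $T$ and $M$ as $(f_k)$ and $(m_k,m_k')$. With $f_{-1}=0$, define
\begin{equation}\label{e:monad}
T(-n)\xrightarrow{\ \phi\ }M\xrightarrow{\ \psi\ }T
\end{equation}
by
\[
\phi(f)_k=(\iota f_k+\pi'f_{k-1},\ \iota'f_k+\pi f_{k-1}),\qquad
\psi(m,m')_k=\pi m_k-\pi'm_k'+\iota'm_{k+1}-\iota m_{k+1}' .
\]
For $\alpha=\beta=0$ this combines the two exact sequences that describe a connected sum \cite{IMS}. Its general shape is that of the three-term complexes used for quiver varieties \cite{Nakajima}.

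\begin{proposition}\label{p:monad}
The sequence \eqref{e:monad} is a complex, $\phi$ is injective, $\psi$ is surjective, and $\ker\psi/\operatorname{im}\phi\cong A_F$ as graded $R$-modules.
\end{proposition}
\begin{proof}
Substitution gives $\psi\phi(f)_k=(\mu-\nu)f_k+(\nu-\mu)f_k=0$. The components of $\phi$ and $\psi$ that involve the summands $B_{k-1,k}$ form triangular matrices, with diagonal entries $\iota$ and $\pi$ respectively. So $\phi$ is injective and $\psi$ is surjective. Let $H$ be the middle homology.

Sending $f\in B=B_{-1,-1}$ to the element with $(m_0,m_0')=(\pi'f,\pi f)$ and all other entries zero defines a map $B\to H$. Sending $(m,m')$ to $\iota'm_0-\iota m_0'$ defines a map $H\to B(n)$. The composite is multiplication by $\nu-\mu$. By \eqref{e:link}, it suffices to show that $\dim H$ equals the rank of this multiplication.

A chain of length $\rho$ in $U_{-1}$ contributes $\max(\rho-k-1,0)$ to the dimension of $U_k\cong\mu^{k+1}U_{-1}$. So a block contributes
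\[
\sum_{k=0}^{\min(\rho,\sigma)-1}(\rho+\sigma-2k-2)=\rho\sigma-\min(\rho,\sigma)
\]
to $\dim H=\dim M-2\dim T$. This is the rank of $\nu-\mu$ on the block.
\end{proof}

\begin{corollary}\label{c:unimodal}
The Hilbert series of $A_F$ is
\[
H_{A_F}(t)=H_W\sum_{k\geq0}t^{kn}\bigl(H_{U_{k-1}}H_{V_k}+H_{U_k}H_{V_{k-1}}-(1+t^n)H_{U_k}H_{V_k}\bigr),
\]
and the Hilbert function of $A_F$ is unimodal.
\end{corollary}
\begin{proof}
The formula follows from Proposition~\ref{p:monad}. It does not depend on $K$, so we may assume that the characteristic is zero. Write $[\rho]=1+t+\dots+t^{\rho-1}$. By Theorem~\ref{t:HR}(1), $H_{U_k}$ is a sum of polynomials $t^j[\,|a|-kn-2j+1\,]$, each taken $\dim[U_k/\ell U_k]_j$ times. Since $U_k$ is a quotient of $U_{k-1}$, we can match the summands $t^j[\rho]$ of $H_{U_k}$ with distinct summands $t^j[\rho+n]$ of $H_{U_{k-1}}$. The same applies to $V_k$. Now use the identity
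\[
[\rho+n][\sigma]+[\rho][\sigma+n]-(1+t^n)[\rho][\sigma]=[n][\rho+\sigma]
\]
on the matched summands. It removes all negative terms, and writes $H_{A_F}$ as a sum of products of symmetric unimodal polynomials with nonnegative coefficients. Each product is unimodal and symmetric about $d/2$, hence so is the sum.
\end{proof}

To state the Betti numbers, let $\bar a=|a|+r$ and $\bar b=|b|+s$. Call a subset \emph{proper} if it is neither empty nor the whole set. For $-1\le k\le\alpha$ put
\[
P_k=\sum_{S\subset\{1,\dots,r\}\text{ proper}}\tau^{|S|}\,t^{\sum_{i\in S}(a_i+1-ku_i)},
\]
and put $P_k=0$ for $k>\alpha$. Define $Q_k$ in the same way from $b,v,s,\beta$. Let $\eta=0$ if $r=1$ and $n\mid a_1+1$, and let $\eta=1$ otherwise. Set
\begin{align*}
\Sigma&=\sum_{k\geq0}t^{kn}\bigl(P_{k-1}Q_k+P_kQ_{k-1}+(\tau^{-1}+\tau t^n)P_kQ_k\bigr),\\
\Theta&=(1+\tau^rt^{\bar a})Q_{-1}+(t^{(\alpha+1)n}+\tau^rt^{\bar a+n})Q_{\alpha+1}
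+\eta\,(\tau t^{(\alpha+1)n}+\tau^{r-1}t^{\bar a})Q_\alpha,\\
\Omega&=1+\tau^{r+s}t^{\bar a+\bar b+n}+
\begin{cases}
\tau t^{(\kappa+1)n}+\tau^{r+s-1}t^{\bar a+\bar b-\kappa n}&\text{if }\alpha=\beta,\\
\tau^rt^{\bar a+n}+\tau^st^{\bar b}&\text{if }\alpha<\beta,\\
\tau^rt^{\bar a}+\tau^st^{\bar b+n}&\text{if }\alpha>\beta.
\end{cases}
\end{align*}
Let $\eta'$ and $\Theta'$ be obtained from $\eta$ and $\Theta$ by exchanging the roles of $x$ and $y$.

\begin{theorem}\label{t:betti}
The graded Betti numbers of $A_F$ are given by
\[
\sum_{i,j}\dim\Tor_i^R(A_F,K)_j\,\tau^it^j=(\Sigma+\Theta+\Theta'+\Omega)\prod_{l=1}^p(1+\tau t^{c_l+1}).
\]
\end{theorem}
\begin{proof}
The product comes from the tensor factor $W$, so assume $p=0$. For $k\le\alpha$ resolve $U_k$ by its Koszul complex, with basis $\varepsilon_S$ indexed by the subsets $S$ of $\{1,\dots,r\}$. For $k>\alpha$ use the zero complex. With $x^{u_S}=\prod_{i\in S}x_i^{u_i}$, the maps $\pi$ and $\iota$ lift to the chain maps
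\[
\pi(\varepsilon_S)=x^{u_S}\varepsilon_S,\qquad \iota(\varepsilon_S)=(\mu/x^{u_S})\varepsilon_S .
\]
The lifts satisfy $\pi\iota=\iota\pi=\mu$, except that $\iota\pi=0$ on the resolution of $U_\alpha$. On that resolution $\mu$ is null-homotopic through
\[
\theta=(\mu/x_i^{a_i+1-\alpha u_i})\,\varepsilon_i\wedge(-),
\]
where $i$ is an index with $\lfloor a_i/u_i\rfloor=\alpha$. The entries of $\theta$ lie in $\fm$ unless $\eta=0$. Treat the $V_k$ in the same way, with subsets $S'$ of $\{1,\dots,s\}$ and a homotopy $\theta'$.

Tensor products of these complexes resolve the terms of \eqref{e:monad}, and $\phi,\psi$ lift by the same formulas. The lift of $\psi\phi$ vanishes except on the resolution of $B_{\kappa,\kappa}$. There it equals $\mu$, $-\nu$ or $\mu-\nu$ according as $\alpha<\beta$, $\alpha>\beta$ or $\alpha=\beta$, so it is null-homotopic through $\theta$, $-\theta'$ or $\theta-\theta'$. Form the iterated mapping cone using this homotopy, with $T(-n)$, $M$, $T$ in homological positions $1,0,-1$. It is a complex of free modules quasi-isomorphic to \eqref{e:monad}, hence to $A_F$. Its reduction modulo $\fm$ computes $\Tor^R(A_F,K)$.

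Modulo $\fm$ the Koszul differentials vanish, $\pi$ is nonzero only for $S$ empty, and $\iota$ is nonzero only for $S$ full. The same holds for $\pi',\iota'$ and $S'$. We first take homology with respect to $\phi$ and $\psi$, which can be done separately for each pair $(S,S')$. Call the copies of $B_{k,k}$ in $T(-n)$ and in $T$ \emph{left} and \emph{right}.

\emph{$S$ and $S'$ proper.} All maps vanish, and the contribution is $\Sigma$.

\emph{$S$ empty, $S'$ proper.} The map $\pi$ cancels the left $B_{k,k}$ against $B_{k+1,k}$, and $B_{k-1,k}$ against the right $B_{k,k}$, whenever both are nonzero. What remains is $B_{0,-1}$, $B_{\alpha,\alpha+1}$ and the left $B_{\alpha,\alpha}$. They contribute $Q_{-1}+t^{(\alpha+1)n}(Q_{\alpha+1}+\tau Q_\alpha)$.

\emph{$S$ full, $S'$ proper.} The map $\iota$ cancels the left $B_{k,k}$ against $B_{k-1,k}$, and $B_{k+1,k}$ against the right $B_{k,k}$. What remains is $B_{0,-1}$, $B_{\alpha,\alpha+1}$ and the right $B_{\alpha,\alpha}$. They contribute $\tau^rt^{\bar a}(Q_{-1}+t^nQ_{\alpha+1}+\tau^{-1}Q_\alpha)$.

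The last two cases add up to $\Theta$ with $\eta$ replaced by $1$. The symmetric cases give $\Theta'$ with $\eta'$ replaced by $1$.

\emph{Both empty.} We get strands running from the left $B_{k-1,k-1}$ (absent for $k=0$) through $B_{k-1,k}\oplus B_{k,k-1}$ to the right $B_{k,k}$. They are exact for $1\le k\le\kappa$. The strand $k=0$ contributes $1$. The strand $k=\kappa+1$ has homology only if $\alpha=\beta$, and then contributes $\tau t^{(\kappa+1)n}$.

\emph{Both full.} The strands run from the left $B_{k,k}$ through $B_{k-1,k}\oplus B_{k,k-1}$ to the right $B_{k-1,k-1}$. In the same way they contribute $\tau^{r+s}t^{\bar a+\bar b+n}$, and also $\tau^{r+s-1}t^{\bar a+\bar b-\kappa n}$ if $\alpha=\beta$.

\emph{$S$ empty, $S'$ full.} The left terms map injectively to the summands $B_{k,k-1}$. The cokernel is one-dimensional if $\alpha>\beta$, contributing $\tau^st^{\bar b+n}$, and is zero otherwise. The summands $B_{k-1,k}$ map onto the right terms. The kernel is one-dimensional if $\alpha<\beta$, contributing $\tau^st^{\bar b}$, and is zero otherwise.

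The last three cases, together with the case symmetric to the last one, give $\Omega$.

It remains to take homology with respect to the homotopy. Modulo $\fm$, the map $\theta$ contributes only if $\eta=0$ and $\alpha=\kappa$. It then sends the generator $(\emptyset,S')$ of the left $B_{\alpha,\alpha}$ to a nonzero multiple of the generator $(\{1\},S')$ of the right one. For $S'$ empty the target has already been cancelled, and for $S'$ full the source has. For $S'$ proper both have survived, and they now cancel. This accounts for the factor $\eta$; note that $Q_\alpha=0$ if $\alpha>\kappa$. The map $\theta'$ accounts for $\eta'$.
\end{proof}

If $r=s=1$, then $\Ann(F)$ is a complete intersection, whose generators are listed in \cite[Theorem 1.3]{Shibata}. Otherwise we may assume $r\geq2$.

\begin{corollary}\label{c:min}
Let $r\geq2$.
\begin{enumerate}
\item If $s\geq2$, then $\mathcal G$ generates $\Ann(F)$ minimally. It has $N+rs(\kappa+1)+\epsilon$ elements, where $\epsilon=1,s,r$ according as $\alpha=\beta$, $\alpha<\beta$, $\alpha>\beta$.
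\item If $s=1$, fix an order with $y^v>x^u$. Any subset of $\mathcal G$ whose leading terms minimally generate $J$ generates $\Ann(F)$ minimally.
\end{enumerate}
\end{corollary}
\begin{proof}
In (1), the stated number counts $\mathcal G$, and it is the coefficient of $\tau$ in Theorem~\ref{t:betti} at $t=1$.

In (2) write $y=y_1$, $b=b_1$ and $q=\lfloor(b+1)/n\rfloor$. Then $J=I+y^{b+1}\fa_q+y^{(q+1)n}\fa_{q+1}$. This ideal is generated by $N$ monomials if $\alpha<q$, by $N+2r$ monomials if $\alpha>q$ and $n\nmid b+1$, and by $N+r$ monomials otherwise. The coefficient of $\tau$ at $t=1$ is $N$, plus $r$ if $\alpha>\beta$, plus $r\eta'$ if $\alpha\geq\beta$. Since $\beta=q-1+\eta'$, the two counts agree.
\end{proof}

\begin{example}
For $r=s=2$, $p=0$ and $\alpha=\beta$, the total Betti numbers are
\[
1,\quad 4\kappa+9,\quad 8\kappa+16,\quad 4\kappa+9,\quad 1 .
\]
Thus the number of generators is unbounded in codimension four, whereas it is at most seven in codimension three \cite[Theorem 4.1]{ADFMMSV}.
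\end{example}

\section{The strong Lefschetz property}

As in \cite{ADFMMSV}, we start by passing to the initial ideal. We then filter it in the spirit of the central simple modules of Harima and Watanabe \cite{HW}.

\begin{theorem}\label{t:slp}
If $r=1$, $s=1$, $a=0$ or $b=0$, then $A_F$ has the SLP.
\end{theorem}
\begin{proof}
By symmetry assume $s=1$ or $b=0$. It suffices to show that $R/J$ is $d$-Lefschetz, where $J$ is the initial ideal in Theorem~\ref{t:GB}.

For an exponent $0\le q\le b+v$, let $k(q)=-1$ if $q\le b$. Otherwise let $k(q)$ be the largest $k$ with $q\geq kv$. Since $\nu^k\fb_k=\fb_0\cap\langle\nu^k\rangle$, we have
\[
R/J=\bigoplus_q y^q\,U_{k(q)}\otimes W .
\]
The function $k(q)$ is nondecreasing. So $R/J$ has a filtration with quotients $U_k\otimes\Gamma_k\otimes W$, where $\Gamma_k$ is the subquotient of $V_{-1}$ spanned by the $y^q$ with $k(q)=k$. As $U_k\otimes W$ is $(|a|+|c|-kn)$-Lefschetz, it suffices to show that $\Gamma_k$ is $(|b|+(k+1)n)$-Lefschetz. This holds for $\Gamma_{-1}=V_0$. Let $k\geq0$.

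If $s=1$, then $\Gamma_k$ is spanned by the powers $y^q$ with
\[
\max(b+1,\,kn)\le q\le\min(b+n,\,(k+1)n-1).
\]
The two bounds add up to $b+(k+1)n$, as required.

If $b=0$, then $\Gamma_k=0$ for $k\geq2$, and $\Gamma_1=K\nu$ is $2n$-Lefschetz. The module $\Gamma_0$ is obtained from the $n$-Lefschetz algebra $V_{-1}$ by deleting the degrees $0$ and $n$, so it is $n$-Lefschetz.
\end{proof}

For $X^u-\lambda Y^v=X_1X_2-\lambda Y_1Y_2$ the modules $\Gamma_k$ need not have the required property. We use a different degeneration, together with the following consequence of the Hodge--Riemann relations.

\begin{lemma}\label{l:HR}
Let $E$ be an Artinian monomial complete intersection of socle degree $D$. Let $y$ be a variable with $y^\gamma\ne0=y^{\gamma+1}$ in $E$, where $\gamma\geq1$. Let $L\supset yE$ be a monomial ideal and put $L^\perp=(0:L)\subset y^\gamma E$. Suppose that $\ell^{D-2i}$ is injective on $[y^\gamma E/L^\perp]_i$ for all $i<D/2$. Then $L/L^\perp$ is $D$-Lefschetz.
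\end{lemma}
\begin{proof}
All maps are defined over $\mathbb Q$, so let $K=\mathbb Q$. The pairing of $E$ induces a perfect pairing on $L/L^\perp$, so it suffices to prove injectivity. Let $m=D-2i\geq1$ and $f\in L_i$ with $\ell^mf\in L^\perp$. Then $(\ell^mf,f)=0$ and $\ell^mf\in y^\gamma E$. Applying the derivation $\partial=y\,\partial/\partial y$ of $E$ to $\ell^mf$ gives
\[
\gamma\,\ell^mf=m\,y\ell^{m-1}f+\ell^m\partial f .
\]
Pair this with $f$. Since $\partial f\in yE$, we have $(\ell^m\partial f,f)=(\ell^mf,\partial f)=0$. Hence $(y\ell^{m-1}f,f)=0$.

The monomial complete intersection $E/y^\gamma E$ has socle degree $D-1$ and pairing $(yf,f')$, and in it $\ell^mf=0$. By Theorem~\ref{t:HR}(2), $f$ vanishes in this quotient. So $f\in y^\gamma E$, and the hypothesis gives $f\in L^\perp$.
\end{proof}

\begin{theorem}\label{t:quadric}
If $n\le2$, then $A_F$ has the SLP.
\end{theorem}
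\begin{proof}
By Theorem~\ref{t:slp} we may assume $u=v=(1,1)$, and by symmetry $a_1\le b_1\le b_2$. Rescaling $y_1$ changes $\lambda$ arbitrarily, so it suffices to treat one nonzero value of $\lambda$. Let $C=U_{-1}\otimes W$ and $\xi=x_1x_2$. Then $\xi^{b_1+2}=0$ in $C$, and $B=C[y_1,y_2]/\langle y_1^{b_1+2},y_2^{b_2+2}\rangle$.

\emph{Step 1: a Lefschetz module.} The algebra $E=C[y_1,y_2]/\langle y_1^{b_1+1},y_2^{b_2+3}\rangle$ has socle degree $d+2$. Consider the following ideal of $E$ and its annihilator:
\[
L=y_2E\oplus\bigoplus_{j=0}^{b_1}\xi^{b_1+1-j}C\,y_1^j,\qquad
L^\perp=\bigoplus_{j=0}^{b_1}(0:_C\xi^{j+1})\,y_1^jy_2^{b_2+2}.
\]
The powers of $y_1$ filter $y_2^{b_2+2}E/L^\perp$ with quotients $(U_j\otimes W)(-j-b_2-2)$. Each of them is $(d+2+b_2-b_1)$-Lefschetz. As $b_2\geq b_1$, Lemma~\ref{l:HR} applies with $y=y_2$. Hence $L/L^\perp$ is $(d+2)$-Lefschetz.

\emph{Step 2: a degeneration.} Regard $\lambda$ as an indeterminate of degree $0$, and let $\Delta=\nu-\lambda\xi$. Let $\mathcal N\subset B[\lambda]$ be the ideal generated by $\Delta$ and the monomials $\xi^ky_1^{b_1+2-k}$ with $1\le k\le b_1+1$. Since $\nu^ky_1^{b_1+2-k}=0$, we have $\lambda^k\xi^ky_1^{b_1+2-k}\in\Delta B[\lambda]$. So for every nonzero value of $\lambda$, specialization maps $\mathcal N$ onto $\Delta B\cong A_F(-2)$.

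Define a $C$-linear map $\varphi\colon L\to\mathcal N/\lambda\mathcal N$ of degree one by
\begin{align*}
\varphi(fy_1^jy_2^{k+1})&=\Delta fy_1^jy_2^k&&(f\in C,\ 0\le j\le b_1,\ 0\le k\le b_2+1),\\
\varphi(fy_1^j)&=fy_1^{j+1}&&(f\in\xi^{b_1+1-j}C,\ 0\le j\le b_1).
\end{align*}
To see that $\varphi$ commutes with $y_1$ and $y_2$, only two cases need an argument. In the first line with $j=b_1$, multiplying the image by $y_1$ gives $-\lambda\xi fy_1^{b_1+1}y_2^k$, which lies in $\lambda\mathcal N$. In the second line,
\[
y_2\cdot fy_1^{j+1}=\Delta fy_1^j+\lambda\xi fy_1^j .
\]
Here $\xi fy_1^j$ lies in $\mathcal N$ for $j\geq1$, and it vanishes for $j=0$ because $\xi^{b_1+2}=0$. Thus $\varphi$ is $R$-linear. Its image contains the generators of $\mathcal N$, so it is surjective.

If $\xi^{j+1}f=0$ with $f\in C$ and $j\le b_1$, then
\[
\Delta\sum_{i=0}^j(\lambda\xi)^i\nu^{j-i}fy_2^{b_2+1-j}=\bigl(\nu^{j+1}-(\lambda\xi)^{j+1}\bigr)fy_2^{b_2+1-j}=0 .
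\]
The term $i=0$ represents $\varphi(fy_1^jy_2^{b_2+2})$, and the other terms lie in $\lambda\mathcal N$. Hence $\varphi(L^\perp)=0$, and $\mathcal N/\lambda\mathcal N$ is a quotient of $(L/L^\perp)(-1)$.

\emph{Step 3: conclusion.} By Steps 1 and 2, for $i\le d/2$ the map $\ell^{d-2i}\colon\mathcal N_{i+2}\to\mathcal N_{d-i+2}$ is surjective modulo $\lambda$. Its cokernel is therefore a finitely generated torsion $K[\lambda]$-module. So for all but finitely many values of $\lambda$, all the maps $\ell^{d-2i}\colon[A_F]_i\to[A_F]_{d-i}$ are surjective, and hence bijective.
\end{proof}

We can now show that these results are optimal.

\begin{corollary}\label{c:class}\hfill
\begin{enumerate}
\item All binomials with given $d$ and $e$ have the SLP if and only if $e\le1$ or $e\geq d-2$.
\item All binomials with given $r$ and $s$ have the SLP if and only if $\min(r,s)=1$.
\item Fix $u$ and $v$, excluding $u=v=(k,k)$ with $k\geq2$. Then $g(X^u-\lambda Y^v)$ has the SLP for all monomials $g$ if and only if $\min(r,s)=1$ or $n=2$. The same holds with the WLP in place of the SLP.
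\item For $d\le4$ and $d=6$, every binomial of degree $d$ has the WLP. For every other $d$, the least $e$ for which the WLP can fail is $\lfloor d/2\rfloor$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $e\le1$, then $a=0$ or $b=0$. So (1) follows from Theorems~\ref{t:slp} and~\ref{t:quadric} and Proposition~\ref{p:fail}(2).

If $r,s\geq2$, order the variables so that $u_1$ and $v_1$ are the smallest entries of $u$ and $v$. Then $u_1+v_1<n$ unless $u=v=(k,k)$. So (2) and (3) follow from the same theorems and Proposition~\ref{p:fail}(4).

For $d\ne6$, part (4) follows from (1), Theorem~\ref{t:wlp} and Proposition~\ref{p:fail}(1). For $d=6$, only the case $e=n=3$ remains. By Theorem~\ref{t:slp} we may assume $r,s\geq2$ and $a,b\ne0$, and then by symmetry $a=(1,0,\dots,0)$. Write $g=X_1T_1T_2$ and $X^u=X_2X_iX_j$, where $T_1,T_2$ are among the variables $Y,Z$.

Let $f\in R_2$ with $\ell f\circ F=0$. Both sides of \eqref{e:two} equal $\omega g$ for some $\omega\in K$, so $\ell f-\omega x^u\in\Ann(gX^u)$. Let $R_3$ act by differentiation on the cubic
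\[
\Psi=(X_2-X_1)(X_i-T_1)(X_j-T_2).
\]
This cubic is killed by $\ell f$. It is also killed by $\Ann(gX^u)_3$, because all its monomials divide $gX^u$. It is not killed by $x^u$, because $X^u$ has coefficient $1$ in $\Psi$. Hence $\omega=0$, and we conclude as in the proof of Theorem~\ref{t:wlp}.
\end{proof}

\section{Doubling in arbitrary codimension}

In this section $K$ is again arbitrary.

\begin{definition}[{\cite[Section 2.5]{KKRSSY}}]
Let $S$ be a one-dimensional graded Cohen--Macaulay quotient of $R$ that is Gorenstein at its minimal primes. An Artinian quotient $A$ of $S$ is a \emph{doubling} of the $0$-dimensional scheme $\operatorname{Proj}S$ if there is an exact sequence
\[
0\to\omega_S(-d)\to S\to A\to0 .
\]
\end{definition}

\begin{theorem}\label{t:doubling}
For every homogeneous binomial $F$, the algebra $A_F$ is a doubling of a $0$-dimensional subscheme of $\mathbb P^{N-1}$.
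\end{theorem}
\begin{proof}
If $r=s=1$, then $A_F$ is the tensor product of $W$ with an AG algebra in two variables. It is therefore a complete intersection, and omitting one of its equations gives $S$.

Otherwise assume $r\geq2$, and order the variables so that $a_1/u_1\geq a_2/u_2$. Let $\gamma=a_1+u_1+1$, and let $I'$ be generated by the generators of $I$ other than $x_1^\gamma$. Then $C=R/I'=C_0[x_1]$, where $C_0$ is an Artinian monomial complete intersection. Write $\Delta=\nu-\mu=\nu-x_1^{u_1}\xi$, where $\xi=\lambda x_2^{u_2}\cdots x_r^{u_r}$.

We claim that $x_1^\gamma$ kills the $x_1$-torsion of $C/\Delta C$. The ring $C_0$ is a direct sum of $K[\xi,\nu]$-modules $K[\xi,\nu]/\langle\xi^\rho,\nu^\sigma\rangle$ with $(\rho-1)u_2\le a_2+u_2$. Our ordering gives $(\rho-1)u_1<\gamma$. The corresponding summand of $C/\Delta C$ is
\[
K[x_1,\xi]/\langle\xi^\rho,\ x_1^{\sigma u_1}\xi^\sigma\rangle .
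\]
If $\sigma\geq\rho$, it has no $x_1$-torsion. If $\sigma<\rho$, its torsion is generated by $\xi^\sigma$ and is killed by $x_1^{\sigma u_1}$, where $\sigma u_1<\gamma$. This proves the claim.

Let $\mathfrak j=(0:_C\Delta)$ and $S=C/\mathfrak j\cong(\Delta C)(n)$. The variable $x_1$ is regular on $C$ and hence on $S$, so $S$ is Cohen--Macaulay of dimension one. The only associated prime $\fp$ of $C$ is generated by the other variables, and $C_\fp$ is Artinian Gorenstein. Therefore $S_\fp=C_\fp/(0:\Delta)$ is Gorenstein, and $(0:\mathfrak j)_\fp=\Delta C_\fp$. Since $C\subset C_\fp$, the claim gives
\[
(0:_C\mathfrak j)=C\cap\Delta C_\fp=(\Delta C:_Cx_1^\infty)=(\Delta C:_Cx_1^\gamma).
\]
Consequently, the kernel of the surjection $\Delta C\to\Delta B\cong A_F(-n)$ is
\[
\Delta C\cap x_1^\gamma C=x_1^\gamma\,(0:_C\mathfrak j)\cong(0:_C\mathfrak j)(-\gamma).
\]
Finally, $\omega_C=C(d+n-\gamma)$, and so $\omega_S=\Hom_C(S,\omega_C)=(0:_C\mathfrak j)(d+n-\gamma)$ by \cite[Section 3.6]{BH}. Hence the kernel of $S\to A_F$ is $\omega_S(-d)$.
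\end{proof}

\end{document}
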